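# Perfect Hypercuts in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional hypercut on $n$ vertices misses at least $\binom{n-1}{d}-1$ faces, and it is *perfect* if it misses no more. Equivalently, its complement is an almost-hypertree with an empty shadow. There are no perfect graph cuts on more than four vertices, but Linial, Newman, Peled and Rabinovich found perfect $2$-hypercuts over $\mathbb Q$ for certain primes $n$. We construct perfect $d$-hypercuts over $\mathbb Q$ for all $d\ge2$ and all $n\ge d+1$. Over a field of characteristic $p>0$, the same statement holds if and only if $p$ is odd and $d$ is even. As a consequence we determine all pairs $(n,d)$ for which a Hamiltonian $d$-cycle exists over $\mathbb Q$.

Over $\mathbb F_2$ and for even $d\ge4$, we show that the largest $d$-hypercut misses only $(1+o(1))\binom nd$ faces, which is asymptotically optimal.

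## 1. Introduction

Trees, cycles and cuts have linear-algebraic definitions that make sense in every dimension. Hypertrees in this sense were studied by Kalai [1], and hypercuts by Newman and Rabinovich [4]. Linial, Newman, Peled and Rabinovich [2] asked how large a hypercut can be, and found that the answer depends on both the dimension and the field. This paper determines when the trivial upper bound is the right answer. We first recall the relevant notions.

**Hypertrees, Shadows and Hypercuts:**
Fix a field $\mathbb F$ and a set $V$ of $n$ vertices. A *$d$-face* is a subset of $V$ of size $d+1$. The *rank* of a set $S$ of $d$-faces is the dimension of the $\mathbb F$-span of their oriented boundaries, and $S$ is *acyclic* if its rank is $|S|$. The set of all $d$-faces has rank $\binom{n-1}d$. An acyclic set of this size is a *hypertree*, and an acyclic set with one face fewer is an *almost-hypertree*.

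The *shadow* of $S$ is the set of faces outside $S$ whose addition does not raise the rank. If it is empty, $S$ is *shadowless*. A *$d$-hypercut* is a minimal set of $d$-faces that meets every hypertree. The complements of hypercuts are exactly the unions of an almost-hypertree with its shadow. Hence a hypercut has at most
$$\binom n{d+1}-\binom{n-1}d+1=\binom{n-1}{d+1}+1$$
faces. It is *perfect* if equality holds.

**Earlier Work:**
The following is proved in [2], whose arXiv numbering we use.

- Perfect $2$-hypercuts over $\mathbb Q$ exist when $n\ge5$ is a prime and $\mathbb Z_n^*$ is generated by $-1$ and $2$ (Theorem 3.1).
- Over $\mathbb F_2$, the largest $2$-hypercut misses $\frac34n^2-\Theta(n)$ faces, and its exact size is known for large $n$ (Theorem 4.1).
- Over $\mathbb F_2$, there are $d$-hypercuts of density $1-o(1)$ for even $d$, but not for odd $d$ (Section 5). For even $d\ge4$, the construction misses a fraction of order $n^{-1/(3d-3)}$ of the faces.

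Artin's primitive root conjecture implies that the first result applies to infinitely many primes, and a recent preprint [6] announces a proof of the required infinitude. Even so, that construction is confined to $d=2$ and to prime $n$. Higher dimensions and other coefficients are posed as open problems in [2].

So is the existence of *Hamiltonian $d$-cycles*. These are sets of $\binom{n-1}d+1$ faces that become a hypertree upon the deletion of any one face. Mathew, Newman, Rabinovich and Rajendraprasad [3] studied them over $\mathbb Q$ and $\mathbb F_2$. They settled the case $d=2$, found Hamiltonian $3$-cycles for infinitely many $n$, and in general constructed simple $d$-cycles with $\binom{n-1}d-O(n^{d-3})$ faces.

**Results:**
Our main result is Theorem 3.1. For $d\ge2$, perfect $d$-hypercuts over $\mathbb F$ exist for *every* $n\ge d+1$ if $\operatorname{char}\mathbb F=0$, or if $d$ is even and $\operatorname{char}\mathbb F\ne2$. In all other cases they fail to exist for infinitely many $n$. The construction is explicit and uses no number theory.

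It follows by duality that for $d\ge2$ and $n\ge d+2$, a Hamiltonian $d$-cycle over $\mathbb Q$ exists if and only if $n\ne d+3$.

Over $\mathbb F_2$ and for even $d\ge4$, we find almost-hypertrees whose shadow has only $O(n^{d-1/2}\log n)$ faces. Thus the loss of a factor $\frac32$ in [2, Theorem 4.1] is peculiar to dimension two. Altogether, if $z$ is the least number of faces missed by a $d$-hypercut, then for fixed $d\ge2$ and $\mathbb F$,
$$
z=\begin{cases}
\Theta(n^{d+1}) & \text{if $d$ is odd and } \operatorname{char}\mathbb F>0,\\
(\tfrac32+o(1))\binom nd & \text{if $d=2$ and } \operatorname{char}\mathbb F=2 \text{ (by [2])},\\
(1+o(1))\binom nd & \text{otherwise.}
\end{cases}
$$

Finally, we answer another question of [2]. For large $n$, the largest shadowless acyclic set of $2$-faces over $\mathbb F_2$ has exactly $\binom{n-1}2-2$ faces.

Section 2 sets up the language of cochains. The main theorem is proved in Section 3 and applied to Hamiltonian cycles in Section 4. Sections 5 and 6 contain the two results over $\mathbb F_2$, and Section 7 lists what remains open.

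## 2. Some Facts on Cochains and Cones

We write $\tau+v$ and $\tau-v$ for adding and deleting a vertex. Ranks do not change under field extensions, so all our questions depend only on the characteristic.

A *$k$-cochain* on $V$ is an alternating $\mathbb F$-valued function on the $(k+1)$-tuples of distinct vertices. Its coboundary is
$$\delta g(v_0,\dots,v_{k+1})=\sum_i(-1)^ig(v_0,\dots,\widehat{v_i},\dots,v_{k+1}),$$
and $g$ is a *cocycle* if $\delta g=0$. Let $Z(g)$ be the set of $k$-faces on which $g$ vanishes.

For $k\ge1$ the $k$-cocycles are precisely the cochains $\delta f$, that is, the linear functionals on the span of the boundaries of $k$-faces. Hence the zero set of a cocycle is shadowless. Moreover, the hypercuts are the supports of those cocycles $g\ne0$ for which every cocycle vanishing on $Z(g)$ is a multiple of $g$.

We call a cocycle $g$ *perfect* if $Z(g)$ is an almost-hypertree, so that its support is a perfect hypercut. We call a cochain $g$ *tight* if $Z(g)$ is a hypertree. In particular, a $0$-cochain is tight if it has exactly one zero, and a $1$-cochain is tight if its zero set is a spanning tree. A $(k-1)$-face is *exposed* for a $k$-cochain $g$ if it lies in exactly one face of $Z(g)$. Every tight $1$-cochain has an exposed face, since trees have leaves.

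Let $A$ be a $k$-cochain and $B$ a $(k-1)$-cochain on $V$, and let $u$ be a new vertex. We denote by $(A,B)$ the $k$-cochain on $V+u$ that agrees with $A$ on $V$ and maps $(u,v_1,\dots,v_k)$ to $B(v_1,\dots,v_k)$. By the definition of $\delta$,
$$\delta(A,B)=(\delta A,\;A-\delta B).\tag{1}$$

The next lemma is the conical extension of [3], stated for zero sets.

**Lemma 2.1.** *Let $B$ be tight. If $Z(A)$ is a hypertree, or an almost-hypertree, then so is the zero set of $(A,B)$. If $B$ has an exposed face, then so does $(A,B)$.*

*Proof.* Consider a cycle supported on the zero set of $(A,B)$. Its terms that contain $u$ form, once $u$ is deleted, a cycle supported on $Z(B)$. So there are no such terms, and the cycle vanishes because $Z(A)$ is acyclic. The sizes are right since $\binom{n-1}k+\binom{n-1}{k-1}=\binom nk$. If $\tau$ is exposed for $B$, then $\tau+u$ is exposed for $(A,B)$. ∎

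## 3. Shadowless Almost-Hypertrees in All Dimensions

This section is devoted to the following classification.

**Theorem 3.1.** *For $d\ge2$ and a field $\mathbb F$, the following are equivalent.*

1. *There is a perfect $d$-hypercut over $\mathbb F$ on $n$ vertices for every $n\ge d+1$.*
2. *There is one for every sufficiently large $n$.*
3. *Either $\operatorname{char}\mathbb F=0$, or $d$ is even and $\operatorname{char}\mathbb F\ne2$.*

Suppose that $G$ is perfect and $G=\delta B$ with $B$ tight. By (1) and Lemma 2.1, $(G,B)$ is a perfect cocycle with one more vertex. In order to repeat this step, we carry along *two* tight solutions of $\delta B=G$ that differ very little. The next step then reduces to the same problem in dimension $d-2$.

For a possibly empty tuple $\pi$ of distinct vertices and a function $x$ on the remaining vertices, let $\pi*x$ be the cochain that maps $(\pi,v)$ to $x(v)$ and vanishes on faces not containing $\pi$. Its *type* is the list of nonzero values of $x$, with multiplicities, up to order and a common nonzero factor. Note that $(0,\pi*x)=(u,\pi)*x$ has the same type as $\pi*x$.

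**Definition 3.2.** A *$d$-frame* is a triple $(G,B,B')$, where $G$ is a perfect $d$-cocycle and $B,B'$ are tight $(d-1)$-cochains with $\delta B=\delta B'=G$. A *displacement* of the frame is a $(d-2)$-cochain $\eta$ with $B'-B=\delta\eta$. A $d$-frame on $n$ vertices is *small* if the following hold.

- **(S1)** It has a displacement $\pi*x$ of type $(1)$, or of type $(1,-1)$ with $n=d+2$, or of type $(1,1,2)$ with $n=d+4$.
- **(S2)** $B$ has an exposed face, and so does $G$ if $n\ge d+2$.

**Observation 3.3.** *For every $d\ge2$ there is a small $d$-frame on $d+1$ vertices.*

*Proof.* Let $\eta$ be supported on a single $(d-2)$-face $\rho$. Then $\delta\eta$ is supported on two faces, so $\delta\eta=B'-B$, where each of $B,B'$ is supported on one of them. Both are tight, and $\rho$ is exposed for $B$. The cocycle $G=\delta B=\delta B'$ is nonzero on the only $d$-face, so it is perfect. ∎

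**Lemma 3.4.** *Let $d\ge3$, and let $(G,B,B')$ be a $d$-frame on $V$ that satisfies (S2) and has displacement $\eta$. Let $C$ and $C'=C+\delta\xi$ be tight $(d-2)$-cochains on $V$, where $\delta C=\delta\eta$ and $C$ has an exposed face. Then*
$$\big((G,B),\ (B',C),\ (B',C')\big)$$
*is a $d$-frame on $V+u$ that satisfies (S2) and has displacement $(0,-\xi)$.*

*Proof.* By (1), $\delta(B',C)=(G,B'-\delta\eta)=(G,B)$, and likewise for $C'$. Also $(B',C')-(B',C)=(0,\delta\xi)=\delta(0,-\xi)$. Everything else follows from Lemma 2.1. ∎

The induction on the dimension starts at $d=2$ and at $d=3$.

**Lemma 3.5.** *If $\operatorname{char}\mathbb F\ne2$, there is a small $2$-frame on $n$ vertices for every $n\ge3$.*

*Proof.* Call a $1$-cochain $A$ *good* if it is tight and $\delta A$ is perfect. Suppose that $A$ is good and $A-\delta x$ is tight. Then $(\delta A,A-\delta x,A)$ is a frame, and $x+c$ is a displacement for every constant $c$. If in addition $x$ has exactly one zero, then $(A,x)$ is good, by (1) and Lemma 2.1. All our good cochains on $n\ge4$ vertices arise in this way, so Lemma 2.1 gives (S2) throughout.

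*The first few vertices.* The case $n=3$ is Observation 3.3. For $n\le7$ define $A_n$ on $\{1,\dots,n\}$ by $A_n(i,j)=x_i(j)$ for $j<i$, where
$$
\begin{gathered}
x_2=(0),\quad x_3=(1,0),\quad x_4=(1,1,0),\quad x_5=(2,1,1,0),\\
x_6=(2,2,2,2,0),\quad x_7=(2,1,0,1,-1,-1).
\end{gathered}
$$
Thus $A_{n+1}=(A_n,x_{n+1})$, and $A_3$ is good. The table lists the values $(A_n-\delta x)(i,j)=x_i(j)+x(i)-x(j)$ in the order $21;\ 31,32;\ 41,42,43;\dots$

| $n$ | $x$ | values of $A_n-\delta x$ | zero set |
|---|---|---|---|
| 3 | $x_4$ | $0;\ \ 0,-1$ | $12,13$ |
| 4 | $x_5$ | $-1;\ \ 0,0;\ \ -1,0,-1$ | $13,23,24$ |
| 5 | $x_6$ | $0;\ \ 1,0;\ \ 1,1,0;\ \ 0,-1,-1,-2$ | $12,23,34,15$ |
| 6 | $x_7$ | $-1;\ \ -1,-1;\ \ 0,1,1;\ \ -1,-1,0,-2;\ \ -1,0,1,0,0$ | $14,35,26,46,56$ |
| 6 | $(1,2,1,0,0,0)$ | $1;\ \ 1,-1;\ \ 0,-1,-1;\ \ 1,-1,0,0;\ \ 1,0,1,2,0$ | $14,35,45,26,56$ |

Each zero set is a spanning tree. The first four rows show that $A_4,\dots,A_7$ are good. The second, third and fifth rows give small frames for $n=4,5,6$, of types $(1,-1)$, $(1)$ and $(1,1,2)$ respectively.

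*Flips.* Let $A$ be good, and suppose that the function $A(r,\cdot)$ takes each of the values $0$ and $\alpha\ne0$ exactly once. Let $x$ equal $0$ at $r$ and $-\alpha$ elsewhere, and put $A'=A+\delta x$. Then $A'(r,\cdot)=A(r,\cdot)-\alpha$, and $A'=A$ on edges that avoid $r$. So $Z(A')$ is obtained from the tree $Z(A)$ by reattaching the leaf $r$. This gives a small frame of type $(1)$, as well as a good cochain $A^+=(A',x)$ with one more vertex. We call this operation a *flip at $r$*. It remains to show that, starting from $A_7$, we can flip forever.

The function $A_7(6,\cdot)$ has values $2,2,2,2,0,1$ at $1,2,3,4,5,7$. Flip at $6$ with $\alpha=1$, and put $A_8=A_7^+$. Then $A_8(5,\cdot)$ has values $2,1,1,0,1,1,1$ at $1,2,3,4,6,7,8$. Hence $A=A_8$ has the following property, with $(r,s,\alpha,\beta)=(5,8,2,-1)$.

> $(*)$ The vertices $r,s$ are distinct, and $\alpha,\beta,\alpha+\beta$ are nonzero. The function $A(r,\cdot)$ takes each of the values $0$ and $\alpha$ exactly once. The function $A(s,\cdot)$ equals $\beta$ except for a single zero, which is not at $r$.

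Given $(*)$, flip at $r$ and let $u$ be the new vertex. Then $A^+(s,r)=\alpha+\beta$ and $A^+(s,u)=\alpha$, while the other values of $A(s,\cdot)$ are unchanged. Also $A^+(u,\cdot)$ equals $-\alpha$ except for a zero at $r$. Therefore $A^+$ satisfies $(*)$ with $(s,u,\alpha+\beta,-\alpha)$, and the process continues. ∎

**Lemma 3.6.** *Over $\mathbb Q$ there is a small $3$-frame on $n$ vertices for every $n\ge4$.*

*Proof.* We first build an infinite sequence of frames that need not be small, and then derive small frames from it.

Consider a $3$-frame on $V$ that satisfies (S2) and has displacement $\eta=w*x$, where $x$ is a function on the $m$ points of $V-w$. Call a function $y$ on $V-w$ *admissible* if each of its nonempty level sets has at most two points and contains exactly one point at which $y=x$. Put $y(w)=0$ and $C_y=\eta-\delta y$. Then
$$C_y(w,i)=x(i)-y(i),\qquad C_y(i,j)=y(i)-y(j)\qquad(i,j\ne w).$$
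For admissible $y$, the graph $Z(C_y)$ is a spanning tree made of paths of length one or two that start at $w$. So $C_y$ is tight. By Lemma 3.4, two admissible functions $y,y'$ yield a frame on $V+u$ that satisfies (S2) and has displacement $u*(y'-y)$. The new function $y'-y$ is defined on $m+1$ points and vanishes at $w$.

Observation 3.3 provides such a frame with $x=(1,0,0)$. The first three steps are as follows. After each step we append the zero at $w$ and reorder the points.

| $m$ | $x$ | $y$ | $y'$ | $y'-y$ |
|---|---|---|---|---|
| 3 | $(1,0,0)$ | $(1,0,1)$ | $(1,1,0)$ | $(0,1,-1)$ |
| 4 | $(1,-1,0,0)$ | $(1,-1,1,-1)$ | $(1,0,0,1)$ | $(0,1,-1,2)$ |
| 5 | $(1,0,-1,2,0)$ | $(1,1,-1,-1,0)$ | $(1,0,0,2,2)$ | $(0,-1,1,3,2)$ |

For $m\ge6$ we maintain the property that $x$ takes $t=m-1$ distinct values $a_1<\dots<a_t$, with $a_2$ taken twice. This holds for $m=6$, where the values are $-1,0,0,1,2,3$.

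Set aside one of the two points with value $a_2$. Among the others, call those with values $a_1,\dots,a_{\lceil t/2\rceil}$ *low* and the rest *high*. List them in the order
$$a_1,a_t,a_2,a_{t-1},\dots,a_{(t+1)/2}\quad(t\text{ odd}),\qquad a_t,a_1,a_{t-1},a_2,\dots,a_{t/2}\quad(t\text{ even}).$$
Append the point that was set aside, and call it high. Low and high points now alternate, and $x$ is injective on each of the two classes. Consecutive points have distinct values, since $\lceil t/2\rceil\ge3$. The values at the first two points are not repeated anywhere.

Let $y$ and $y'$ agree with $x$ at the first point. For any other point $i$, consider $i$ and its predecessor. Let $y(i)$ be the value of $x$ at the low one of the two, and $y'(i)$ its value at the high one. Apart from singletons at the ends of the list, each level set of $y$ consists of a low point and its successor. The same holds for $y'$ with high points. So both functions are admissible.

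The difference $y'-y$ is zero at the first point, negative at the last, and positive and strictly decreasing in between. Together with the zero at $w$, this is the required property for $m+1$.

We now obtain the small frames. For $n=4,5$ the frames above are already small. For $n\ge6$ consider the step with $m=n-2$. In that step there is a point $i$ whose $x$-value is not repeated, and at which one of $y,y'$ differs from $x$. Indeed, take the second point if $m=4$ or $m\ge6$, and the fourth point if $m=5$. Changing the value of this function at $i$ to $x(i)$ keeps it admissible, as $i$ becomes a level set of its own. We get two admissible functions that differ at a single point, and they yield a frame of type $(1)$ on $n$ vertices. ∎

**Lemma 3.7.** *Let $\operatorname{char}\mathbb F\ne2$ and $d\ge4$. If small $(d-2)$-frames exist on $n$ vertices for all $n\ge d-1$, then small $d$-frames exist on $n$ vertices for all $n\ge d+1$.*

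*Proof.* We use induction on $n$, starting from Observation 3.3. Let $(G,B,B')$ be a small $d$-frame on an $n$-set $V$, with displacement $\eta=\pi*x$ as in (S1). Let $(P,E,E')$ be a small $(d-2)$-frame on a set $U$ of $n-1$ vertices, with displacement $\zeta$ as in (S1). Both $\eta$ and $P$ are $(d-2)$-cochains.

We claim that $U$ can be identified with $V-w$, for some vertex $w$, so that

> the support of $\eta$ is contained in that of $P$, and the ratio $\eta/P$ takes some nonzero value on exactly one face.

To prove this it suffices to place the support of $\eta$ suitably inside $U$. There are three cases.

*Type $(1)$.* Place the single face of $\eta$ on any face in the support of $P$.

*Type $(1,-1)$.* Here $|U|=d+1$. The support of $P$ has $d+1$ faces, and each lies in two of the $d+1$ subsets of $U$ of size $d$. Every such subset contains a face of the support because $Z(P)$ is acyclic, and then at least two because $\delta P=0$. So each contains exactly two. Write such a pair as $(\pi,p)$ and $(\pi,q)$. The equation $\delta P(\pi,p,q)=0$ says that $P(\pi,p)=P(\pi,q)$. If we place $\eta$ on these two faces, the two ratios are negatives of each other, and hence distinct.

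*Type $(1,1,2)$.* Here $|U|=d+3$. Identify $\pi$ with an exposed face of $P$. It lies in five $(d-2)$-faces, four of which are in the support of $P$. Choose three of these, with values $b_1,b_2,b_3$. The triples
$$(2/b_1,\ 1/b_2,\ 1/b_3)\quad\text{and}\quad(1/b_1,\ 2/b_2,\ 1/b_3)$$
cannot both be constant. A nonconstant triple has an entry that occurs only once, so one of these two placements works. This proves the claim.

By the claim there is a $\lambda\ne0$ such that the cochain $C_0=\eta+\lambda P$ on $U$ vanishes exactly on $Z(P)$ and on one more face. Since $Z(P)$ is a shadowless almost-hypertree, $C_0$ is tight. On $V=U+w$ put
$$C=(C_0,\lambda E),\qquad C'=(C_0,\lambda E').$$
By Lemma 2.1, both are tight and $C$ has an exposed face. We have $C=\eta+\lambda(P,E)$, and $(P,E)$ is a cocycle, so $\delta C=\delta\eta$. Also $C'-C=\delta(0,-\lambda\zeta)$.

Lemma 3.4 now gives a $d$-frame on $n+1$ vertices that satisfies (S2). Its displacement $(0,(0,\lambda\zeta))$ has the same type as $\zeta$. Since $(n+1)-d=(n-1)-(d-2)$, it satisfies (S1) as well. ∎

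We turn to the obstructions. The first extends an observation made in [2] for $\mathbb F_2$. The second is dual to the parity condition of [3].

**Proposition 3.8.**

*(a) For odd $d$ and a prime $p$, there is an $\varepsilon>0$ such that for large $n$ every $d$-hypercut over $\mathbb F_p$ has at most $(1-\varepsilon)\binom n{d+1}$ faces.*

*(b) For even $d\ge2$, there is no perfect $d$-hypercut over $\mathbb F_2$ on $n=2^j+2$ vertices when $2^j>d+1$.*

*Proof.* (a) Let the hypercut be the support of $\delta f$. Order the vertices, and color each increasing $d$-tuple by the value of $f$. By Ramsey's theorem there is an $R=R(d,p)$ such that any $R$ vertices contain a $d$-face all of whose facets have the same color. As $d+1$ is even, $\delta f$ vanishes on this face. Averaging over all $R$-sets gives $\varepsilon=1/\binom R{d+1}$.

(b) The coboundary of a single $(d-1)$-face has $n-d$ faces, an even number. So every $d$-cocycle over $\mathbb F_2$ has support of even size. But $\binom{2^j+1}{d+1}+1$ is odd, by Lucas' theorem. ∎

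*Proof of Theorem 3.1.* Clearly 1 implies 2, and 2 implies 3 by Proposition 3.8. If 3 holds, then Lemmas 3.5–3.7 give a $d$-frame on $n$ vertices for every $n\ge d+1$. The support of its first component is a perfect hypercut. ∎

## 4. Hamiltonian Cycles Over $\mathbb Q$

Since Theorem 3.1 covers every $n$, it also applies when the dimension grows with $n$. This settles the existence problem for Hamiltonian cycles over $\mathbb Q$.

**Theorem 4.1.** *Let $d\ge2$ and $n\ge d+2$. A Hamiltonian $d$-cycle on $n$ vertices exists over $\mathbb Q$ if and only if $n\ne d+3$. If $n-d$ is even, one exists over every field of characteristic other than $2$.*

*Proof.* For $n=d+2$ take the boundary of a simplex. Otherwise put $k=n-d-2\ge1$.

We use a standard duality, for which see [5]. Replacing each face by its complement in $V$, with a suitable sign, carries the boundary operator on $d$-chains to the coboundary operator on $k$-cochains. It therefore matches the minimal nonempty supports of $d$-cycles with the $k$-hypercuts. Since $\binom{n-1}d+1=\binom{n-1}{k+1}+1$, Hamiltonian $d$-cycles correspond to perfect $k$-hypercuts.

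For $k\ge2$ apply Theorem 3.1. For $k=1$ we have $n\ge5$, and a graph cut has at most $n^2/4<\binom{n-1}2+1$ edges. ∎

## 5. Nearly Perfect Hypercuts over $\mathbb F_2$

Proposition 3.8 rules out perfect hypercuts over $\mathbb F_2$ for infinitely many $n$. We now show that in even dimensions above two, the shadow can nevertheless be negligible compared with the almost-hypertree.

**Theorem 5.1.** *For every fixed even $d\ge4$, there is an $n$-vertex $d$-dimensional almost-hypertree over $\mathbb F_2$ whose shadow has $O(n^{d-1/2}\log n)$ faces. Consequently, the largest $d$-hypercut over $\mathbb F_2$ has $\binom n{d+1}-(1+o(1))\binom nd$ faces.*

Throughout this section $n$ is large, and cochains are identified with their supports. For a family $Y$ of $d$-sets, $\delta Y$ is the family of $(d+1)$-sets that contain an odd number of members of $Y$. As $d$ is even, the all-ones $d$-cochain is a cocycle. So $g=1+\delta Y$ is a cocycle with $Z(g)=\delta Y$. We choose $Y$ in two stages: an explicit part that accounts for nearly all of the rank, and a small random part that supplies the rest.

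Split $V$ into $U$ and $W$, where $|W|=\lceil L\log n\rceil$ for a large constant $L=L(d)$. Choose a prime $q$ with $\sqrt n\le q\le2\sqrt n$. Partition $U$ into a sequence of *blocks* of size $q$, the last of which may be smaller. Give each $v\in U$ a *label* $\ell(v)\in\mathbb Z_q$, so that the labels within each block are distinct.

A subset of $U$ is *regular* if its vertices lie in distinct blocks and have distinct nonzero labels. For fixed $j$ there are $O(n^{j-1/2})$ irregular $j$-sets. Every irregular $d$-set contains an irregular $(d-1)$-set.

Let $Y_0$ consist of the $d$-sets $\rho\cup\{a,b,v\}\subseteq U$ such that

- $a$ and $b$ are distinct vertices of one block;
- the $d-3$ vertices of $\rho$ lie in earlier blocks, and $v$ lies in a later block;
- $\ell(a)+\ell(b)=\ell(v)$.

Let $X_0$ be the coboundary of $Y_0$ on the vertex set $U$.

**Claim 5.2.** *We have $|X_0|\le\binom nd+O(n^{d-1/2})$. If a $(d-1)$-cochain $f$ on $U$ vanishes on all irregular $d$-sets, and $\delta f$ vanishes on $X_0$, then $f=0$.*

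*Proof.* Call two vertices of one block a *couple*. Every $\sigma\in X_0$ contains a member $\rho\cup\{a,b,v\}$ of $Y_0$, in which $b$ is determined by $a$ and $v$. If $\sigma$ contains more than one couple, then $\sigma-b$ is irregular. So there are $O(n^{d-1/2})$ such faces.

Now let $\sigma$ be a $d$-face with exactly one couple $\{a,b\}$, and with $s$ vertices in blocks earlier than that of the couple. It contains no member of $Y_0$ unless $s\in\{d-2,d-3\}$. If $s=d-2$, it contains either $0$ or $d-2$ members, so $\sigma\notin X_0$. If $s=d-3$, write $\sigma=\rho\cup\{a,b,u,v\}$ with $u,v$ in later blocks. Then $\sigma\in X_0$ if and only if $\ell(a)+\ell(b)$ equals exactly one of $\ell(u)$ and $\ell(v)$.

Fix $\rho,u,v$ and the block of the couple, which has size $q$ as it is not the last. Let $H$ be the graph on this block formed by the pairs $\{a,b\}$ for which $\sigma\in X_0$. If $\ell(u)=\ell(v)$, then $H$ is empty. Otherwise $H$ is the union of the matchings defined by the reflections $z\mapsto\ell(u)-z$ and $z\mapsto\ell(v)-z$ of $\mathbb Z_q$. Their composition is a nonzero translation, so $H$ is connected, and it has $q-1$ edges. (These matchings come from the classical perfect one-factorization of $K_{q+1}$.)

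Each choice of $\rho,u,v$ and the block thus gives fewer than $q$ faces of $X_0$. It also gives $q$ sets $\rho\cup\{a,u,v\}$, and distinct choices give distinct sets. The bound on $|X_0|$ follows.

Finally, every regular $d$-set has the form $\rho\cup\{a,u,v\}$ for such a choice with $\ell(u)\ne\ell(v)$. For an edge $\{a,b\}$ of $H$, the equation $\delta f(\sigma)=0$ reads
$$f(\rho\cup\{a,u,v\})=f(\rho\cup\{b,u,v\}),$$
since the other facets of $\sigma$ contain a couple. As $H$ is connected, this value is constant over the block. It is zero at the vertex with label $0$. ∎

*Proof of Theorem 5.1.* Form $Y$ by adding to $Y_0$ each of the following $d$-sets, independently with probability $\frac12$:

- the sets $\rho+h$, where $h\in W$ and $\rho\subseteq U$ is an irregular $(d-1)$-set;
- the $d$-sets with at least two vertices in $W$.

Put $X=\delta Y$ and $g=1+\delta Y$. The faces of $X$ inside $U$ form $X_0$. Those with one vertex in $W$ meet $U$ in an irregular set. There are $O(|W|^2n^{d-1})$ other faces. Hence
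$$|X|\le\binom nd+O(n^{d-1/2}\log n).$$
It suffices to show that the support of $g$ is a hypercut with positive probability.

Fix $h_0\in W$, and let $K$ be the family of $d$-sets $\tau\subseteq W-h_0$ with $g(\tau+h_0)=1$. We claim that the following hold with probability $1-o(1)$.

**(A)** For every irregular $d$-set $\tau\subseteq U$ there is an $h\in W$ with $\tau+h\in X$.

**(B)** For every $d$-face $\rho\cup\omega$ with $\emptyset\ne\rho\subseteq U$, $\omega\subseteq W$ and $|\omega|\ge2$, there is an $h\in W\setminus\omega$ such that $\rho\cup(\omega-t+h)\in X$ for all $t\in\omega$.

**(C)** For all $d$-sets $\tau,\tau'\subseteq W-h_0$ and all $s\in\tau\setminus\tau'$, $s'\in\tau'\setminus\tau$, there is an $h\in W-h_0$ outside $\tau\cup\tau'$ with the following property. Among the sets $\tau-t+h$, $t\in\tau$, exactly the one with $t=s$ belongs to $K$, and likewise for $\tau'$ and $s'$.

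In (A), whether $\tau+h\in X$ is determined by a nonempty sum of coins, and different vertices $h$ use different coins.

In (B), fix $r\in\rho$. Among the faces $\rho\cup\omega'$ with $\omega'\subseteq W$, the coin of $(\rho-r)\cup\omega'$ affects only $\rho\cup\omega'$. So these faces lie in $X$ independently with probability $\frac12$.

In (C), the family $K$ is uniformly random, since among the faces through $h_0$ the coin of $\tau$ affects only $\tau+h_0$. The requirements are consistent, because $\tau-t=\tau'-t'$ forces $t=s$ and $t'=s'$.

Thus in every instance each candidate $h$ succeeds with probability at least $4^{-d}$, independently of the other candidates. There are $O(n^{d+1})$ instances, and each fails with probability at most $(1-4^{-d})^{|W|-2d-1}$. For large $L$ the union bound applies.

Assume (A)–(C). By (C), $K\ne\emptyset$, so $g\ne0$. Let $g'$ be a cocycle that vanishes on $X$. We show that $g'\in\{0,g\}$.

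*Faces inside $W$.* This step is the $\Lambda$-connectivity argument of [2, Section 5]. The function $f'(\tau)=g'(\tau+h_0)$ vanishes outside $K$, and $g'=\delta f'$ on $W-h_0$. If a $d$-face in $W-h_0$ has exactly two facets in $K$, then it belongs to $X$, so $f'$ agrees on these facets. For distinct $\tau,\tau'\in K$, property (C) therefore gives
$$f'(\tau)=f'(\tau-s+h),\qquad f'(\tau')=f'(\tau'-s'+h).$$
The two new sets lie in $K$ and have a larger intersection than $\tau$ and $\tau'$. By induction, $f'$ is constant on $K$. After replacing $g'$ by $g'+g$ if necessary, we may assume that $g'$ vanishes on $W$.

*Faces with at least two vertices in $W$.* Apply $\delta g'=0$ to the set $\rho\cup\omega+h$ given by (B). Every facet other than $\rho\cup\omega$ either lies in $X$ or has fewer vertices in $U$. By induction on $|\rho|$ we get $g'(\rho\cup\omega)=0$.

*The remaining faces.* For a $d$-set $\tau\subseteq U$, the equations $\delta g'(\tau+h+h')=0$ now show that $f(\tau)=g'(\tau+h)$ does not depend on $h\in W$. Also $g'=\delta f$ on $U$. By (A), $f$ vanishes on the irregular sets, so $f=0$ by Claim 5.2. Hence $g'=0$. ∎

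## 6. Largest Shadowless $2$-dimensional Hyperforests over $\mathbb F_2$

For odd $n$, [2, Theorem 6.1] gives a set of $\binom{n-1}2-(n+1)$ faces that is acyclic and shadowless over every field. We improve the count to the best possible one.

**Theorem 6.1.** *For every $n\ge4$ there is a set of $\binom{n-1}2-2$ two-dimensional faces on $n$ vertices that is acyclic and shadowless over every field. For large $n$, no larger set is acyclic and shadowless over $\mathbb F_2$.*

*Proof.* Let $X$ consist of the triples $\{i,i+r,i+r+s\}\subseteq\{1,\dots,n\}$ for which $(r,s)$ is $(1,2)$ or $(2,2)$, or for which $r\ge3$ and $s=1$. Then
$$|X|=(n-3)+(n-4)+\binom{n-3}2=\binom{n-1}2-2.$$
The faces with smallest vertex $i$ form a cone over a forest. This forest is the path $i+3,\dots,n$ together with the edges $\{i+1,i+3\}$ and $\{i+2,i+4\}$, as far as these vertices exist. A nonzero cycle in $X$ would give a cycle in the forest of its smallest vertex, so $X$ is acyclic.

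Extend the field so that it contains a root $\lambda$ of $\lambda^2-\lambda+1$. Then $\lambda^3=-1$. Put $a_1=0$, $a_2=1$ and $a_r=\lambda$ for $r\ge3$, and let $f(i,j)=\lambda^ia_{j-i}$ for $i<j$. The values of
$$\lambda^{-i}\,\delta f(i,i+r,i+r+s)=a_r+\lambda^ra_s-a_{r+s}$$
are as follows.

| | $s=1$ | $s=2$ | $s\ge3$ |
|---|---|---|---|
| $r=1$ | $-1$ | $0$ | $-1$ |
| $r=2$ | $-\lambda^2$ | $0$ | $-\lambda$ |
| $r\ge3$ | $0$ | $\lambda^r$ | $\lambda^{r+1}$ |

Thus $X=Z(\delta f)$, which is shadowless.

A hypertree on $n\ge4$ vertices has a nonempty shadow, so a larger example would be the complement of a perfect hypercut. For large $n$ there is none over $\mathbb F_2$, since by [2, Theorem 4.1] every $2$-hypercut misses at least $\frac34n^2-O(n)$ faces. ∎

## 7. Open Problems

- Theorem 5.1 is only asymptotic. For even $d\ge4$, are there perfect $d$-hypercuts over $\mathbb F_2$ for infinitely many $n$? Is parity the only obstruction for large $n$?
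- For odd $d\ge3$, what is the limiting density of the largest $d$-hypercut over $\mathbb F_p$? Proposition 3.8 shows only that the density stays bounded away from $1$.
- It is conjectured in [3] that over $\mathbb Q$ and for large $n$, every nonzero $(d-1)$-cycle bounds a chain whose support is a hypertree. Theorem 4.1 proves this for the boundary of a simplex. Can the method be extended to arbitrary cycles?
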